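\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\bar\partial}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

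\title[Stein fibre bundles over K\"ahler manifolds]{Stein fibre bundles with Euclidean fibres over compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold. Campana and Winkelmann asked whether some Stein manifold maps holomorphically onto $X$ with all fibres isomorphic to $\C^k$. For projective $X$ this is Jouanolou's trick. We show that the answer is affirmative for all compact K\"ahler surfaces, for all compact K\"ahler manifolds with $c_1=0$, and for all manifolds which are projective over a product of these. The map is a holomorphic fibre bundle. For instance, every K3 surface is the base of a $\C^{111}$-bundle with Stein total space. These results follow from a cohomological criterion valid in any dimension. We do not know whether every compact K\"ahler manifold satisfies the criterion.
\end{abstract}

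\maketitle

\section{Introduction and statements of the results}

Jouanolou \cite{J} showed that a projective manifold carries an affine bundle whose total space is an affine variety. This allows one to replace a projective manifold by a Stein manifold of the same homotopy type, and it has been used for that purpose in Oka theory \cite{G}, \cite{L}, \cite{CW}. Campana and Winkelmann asked whether a complex manifold $X$, or at least a compact K\"ahler manifold $X$, admits a holomorphic map
\begin{equation}\label{eq:question}
S\longrightarrow X,\qquad S\ \text{Stein},\qquad \text{all fibres isomorphic to}\ \C^k
\end{equation}
(see the Question at the end of \cite[Section 3]{CW}).

For a complex torus one can take the universal vector extension, which is biholomorphic to a power of $\C^*$. Whether a given bundle over a compact manifold has Stein total space is studied in \cite{GW}, \cite{HP} and \cite{Ta}. As far as we know, the compact K\"ahler manifolds for which \eqref{eq:question} was available are those obtained from projective manifolds and tori by standard operations. In particular, it was not known for any K3 surface without curves.

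Let $X$ be a compact connected K\"ahler manifold of dimension $n$. Let $E$ be a holomorphic vector bundle over $X$ with a nowhere vanishing holomorphic section $\one$. We say that $(E,\one)$ \emph{effaces} a class in $\HH^2(X,\C)$ if the class lies in the kernel of
\begin{equation}\label{eq:efface}
\HH^2(X,\C)\longrightarrow \HH^2(X,\cO_X)\xrightarrow{\ \one\ }\HH^2(X,E).
\end{equation}
We call $X$ \emph{admissible} if, for some pair $(E,\one)$, the real span of the rational classes effaced by $(E,\one)$ contains a K\"ahler class. For $E=\cO_X$ this is Kodaira's criterion for projectivity.

We prove the following (see Theorem \ref{thm:main}).
\begin{quote}
\emph{Every admissible compact K\"ahler manifold is the base of a holomorphic fibre bundle with fibre $\C^k$, for some $k$, whose total space is Stein.}
\end{quote}
Consequently, the question of Campana and Winkelmann has an affirmative answer in the following cases (see Corollary \ref{cor:main}):
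\begin{enumerate}
\item $X$ is any compact K\"ahler surface;
\item $c_1(X)=0$ in $\HH^2(X,\R)$, for instance $X$ is hyperk\"ahler;
\item some K\"ahler class of $X$ is a limit of rational classes, each of which becomes of type $(1,1)$ in a K\"ahler deformation of $X$ over a disc;
\item $X$ has a projective morphism to a product of manifolds of these kinds.
\end{enumerate}
This settles the K\"ahler case of the question in dimension two. We do not settle it for arbitrary compact K\"ahler manifolds of higher dimension (see Question \ref{q:1}).

The pair $(E,\one)$ defines an affine bundle $Y\to X$, on which the effaced integral classes become Chern classes of holomorphic line bundles. For a K3 surface, $Y$ can be taken to be the twisted cotangent bundle of a K\"ahler class. We do not produce holomorphic sections of these line bundles. We show instead that, along a sequence of line bundles with curvature of size $\lambda\to\infty$, there are sections which are holomorphic up to an error smaller than $e^{-C\lambda}$ for \emph{every} $C$ (see Proposition \ref{prop:sections}). This gives Stein manifolds over larger and larger parts of $Y$, whose fibres contain balls of radius $e^{C\lambda}$ with $C$ as large as we like. Embedding one of them in the next costs only a fixed exponential factor (see Proposition \ref{prop:step}), and $S$ is their increasing union. The transition maps of $S$ are holomorphic automorphisms of $\C^k$, and we do not claim that they are affine.

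Approximately holomorphic sections go back to Donaldson \cite{Do}. For Diophantine approximations of a transcendental K\"ahler class they were studied on $X$ itself, with polynomially small errors, by Laeng \cite{La} and Popovici \cite{P}. We also use peak sections as in \cite{T}, and the fibre product trick of Danielewski \cite{Da}. The passage to the limit is modelled on the push-out method of \cite{DE}, and the idea of nesting ever better rational approximations comes from \cite{AK}.

\section{Preliminaries}\label{pre}

Polydiscs are centred at the origin, and $\Delta^k(R)\subset\C^k$ denotes the open polydisc of radius $R$. A map between spaces which project to a common base is said to be \emph{over} that base if it commutes with the projections. The \emph{curvature form} of a Hermitian line bundle with unitary connection is $i$ times its curvature. For a holomorphic line bundle it is $-i\partial\db\log|e|^2$, where $e$ is a local holomorphic frame. We refer to \cite{De} and \cite{F} for the standard theory of Stein manifolds.

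Let $(E,\one)$ be as above, with $E$ of rank $r+1$. Set
\begin{equation}\label{eq:Y}
Y=\{\xi\in E^*\mid \xi(\one)=1\},\qquad \pi:Y\longrightarrow X,\qquad d=\dim Y=n+r.
\end{equation}
Then $\pi$ is an affine bundle. The sections of $\Sym^jE$ are the functions on $Y$ which are polynomials of degree at most $j$ on the fibres, and the inclusion $\Sym^jE\subset\Sym^{j+1}E$ is multiplication by $\one$. For the Atiyah bundle of an ample line bundle, this description is used in \cite[proof of Theorem 4.2]{Si}, where the connecting homomorphisms are computed by cup product with the Chern class; see also \cite{BR} and \cite{GW}.

Fix a Hermitian metric on $E$ with $|\one|=1$, and give $\Sym^jE\subset E^{\otimes j}$ the induced metric. The monomials $z^\alpha$ in an orthonormal basis are orthogonal, with $|z^\alpha|^2=\alpha!/j!$. Hence, for $q\in\Sym^jE_x$, $v\in E_x$ and $\xi\in E_x^*$,
\begin{equation}\label{eq:sym}
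|v\cdot q|\le |v||q|,\qquad |q|\le\sqrt{j+1}\,|\one\cdot q|,\qquad |q(\xi)|\le|q||\xi|^j .
\end{equation}

Let $\omega$ be a K\"ahler form on $X$. The form $i\partial\db\log|\xi|^2$ extends from $Y$ to the compact bundle of lines in $E^*$, and it is positive on the fibres. So we may fix $\kappa>0$ so small that
\begin{equation}\label{eq:psi}
\psi=\kappa\log|\xi|^2\qquad\text{satisfies}\qquad \omega_Y:=\pi^*\omega+i\partial\db\psi>0 .
\end{equation}
The function $\psi$ is a non-negative exhaustion of $Y$.

We shall need two facts on holomorphic convexity and approximation.

\begin{lemma}\label{lem:convex}
Let $g:Z\to Z'$ be an open holomorphic embedding into a Stein manifold, and let $K_0\subset Z$ be compact with $g(K_0)$ holomorphically convex in $Z'$. Then $K_0$ has a neighbourhood such that every $\cO(Z)$-convex compact subset $K$ of this neighbourhood has holomorphically convex image in $Z'$.
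\end{lemma}

\begin{proof}
Choose a Stein Runge open set $Z''\subset Z'$ with $g(K_0)\subset Z''\subset g(Z)$. If $K\subset g^{-1}(Z'')$ is $\cO(Z)$-convex, then $g(K)$ is $\cO(Z'')$-convex. Its hulls in $Z''$ and in $Z'$ agree.
\end{proof}

\begin{lemma}\label{lem:AL}
Let $\Omega=P\times\Delta\subset\C^d\times\C^k$, $k\ge2$, be a product of open polydiscs. Let $g:\Omega\to\C^d\times\C^k$ be an injective holomorphic map over $\C^d$ with Runge image. Then there are holomorphic automorphisms $G_l$ of $\C^d\times\C^k$ over $\C^d$ such that $G_l\to g$ and $G_l^{-1}\circ g\to\mathrm{id}$ locally uniformly on $\Omega$.
\end{lemma}

\begin{proof}
The Anders\'en--Lempert theorem \cite{AL}, \cite{FR}, in its version with parameters \cite{K}, says that $g$ is a locally uniform limit of such automorphisms provided that it is joined to the inclusion by a smooth isotopy of injective holomorphic maps over $\C^d$ with Runge images.

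Write $g(y,z)=(y,\gamma(y,z))$, and set
$$g_t(y,z)=\bigl(y,\ \gamma(y,0)+t^{-1}(\gamma(y,tz)-\gamma(y,0))\bigr),\qquad 0<t\le 1.$$
The domain $g_t(\Omega)$ is the image of the Runge domain $g(P\times t\Delta)$ under an automorphism of $P\times\C^k$, so it is Runge. At $t=0$ we obtain a fibrewise affine automorphism of $P\times\C^k$. We join it to the identity through such automorphisms, by replacing $y$ with $ty$ in its coefficients and then moving in the affine group. Finally, $G_l\to g$ implies $G_l^{-1}\circ g\to\mathrm{id}$ by Rouch\'e's theorem.
\end{proof}

\section{Admissible K\"ahler manifolds}\label{adm}

Let $\cN(X)\subset\HH^2(X,\C)$ be the set of classes effaced by some pair. A class effaced by $(E_1,\one)$ or by $(E_2,\one)$ is effaced by $(E_1\otimes E_2,\one\otimes\one)$. So $\cN(X)$ is a linear subspace, and a single pair effaces all of it. Thus $X$ is admissible if and only if the real span of the rational classes in $\cN(X)$ contains a K\"ahler class.

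\begin{proposition}\label{prop:examples}
Let $X$ be a compact K\"ahler manifold.
\begin{enumerate}
\item If $\dim X=2$, then $\cN(X)=\HH^2(X,\C)$.
\item If $c_1(X)=0$ in $\HH^2(X,\R)$, then a pair of rank $n+1$ effaces all of $\HH^2(X,\C)$.
\item Let $p:\cX\to\Delta^1(1)$ be a proper holomorphic submersion with K\"ahler fibres $X_t$, where $X_0=X$. Then $F^1\HH^2(X_t,\C)\subset\cN(X)$ for every $t$.
\item Products of admissible manifolds are admissible. A compact manifold with a projective morphism to an admissible manifold is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose disjoint finite sets $Z_1,Z_2\subset X$ with $\HH^0(X,K_X\otimes I_{Z_l})=0$ for $l=1,2$. By Schuster's theorem \cite{Sc}, every coherent sheaf on a compact complex surface is a quotient of a vector bundle. So there are vector bundles $F_l$ with surjections $F_l\to I_{Z_l}$. Their sum $F=F_1\oplus F_2\to\cO_X$ is surjective, and it induces the zero map $\HH^0(X,K_X\otimes F)\to\HH^0(X,K_X)$. Dually, $E=F^*$ has a nowhere vanishing section, and $\HH^2(X,\cO_X)\to\HH^2(X,E)$ is zero by Serre duality.

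(2) Let $\omega$ be a Ricci-flat K\"ahler form \cite{Y}, and let
$$0\longrightarrow\cO_X\longrightarrow E\longrightarrow TX\longrightarrow0$$
be the extension with class $[\omega]\in\HH^1(X,\Omega^1_X)$. Its connecting homomorphism $\HH^1(X,TX)\to\HH^2(X,\cO_X)$ is cup product with $[\omega]$ followed by contraction. By Bochner's principle, a harmonic $(0,2)$-form is parallel. Raising one of its indices gives a parallel, hence $\db$-closed, $(0,1)$-form with values in $TX$. Its contraction with $\omega$ is a non-zero multiple of the original form. So the connecting homomorphism is surjective, and \eqref{eq:efface} is zero.

(3) Fix $m\ge1$, and consider the bundle over $X$ of $m$-jets at $0$ of sections of $p$. In local coordinates $(x,t)$ on $\cX$, a jet has the form $x(t)=x+x^{(1)}t+\dots+x^{(m)}t^m$. Give $x^{(l)}$ the weight $l$. For a local holomorphic function $f$ on $\cX$ and $l\le m$, the coefficient of $t^l$ in $f(x(t),t)$ is a polynomial of weight at most $l$, with coefficients holomorphic in $x$. Applying this to changes of coordinates, we see that the polynomials of weight at most $m$ form a vector bundle $E$ with a nowhere vanishing section $\one$. We also get a $\C[t]$-linear homomorphism of sheaves
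$$\cO_{\cX}|_X\longrightarrow E\otimes_\C\C[t]/(t^{m+1}),\qquad f\longmapsto f(x(t),t),$$
which sends $1$ to $\one$. Here $\cO_\cX|_X$ is the topological restriction.

The spaces $F^1\HH^2(X_t,\C)$ are the fibres of the holomorphic subbundle
$$F^1=\ker\bigl(\HH^2(X,\C)\otimes\cO\longrightarrow R^2p_*\cO_\cX\bigr).$$
A germ $\gamma$ at $0$ of a section of $F^1$ has zero image in $(R^2p_*\cO_\cX)_0=\HH^2(X,\cO_\cX|_X)$. Hence its Taylor coefficients up to order $m$ are effaced by $(E,\one)$. As $m$ is arbitrary, $\gamma$ takes values in $\cN(X)$. This proves the assertion for small $t$, and the identity theorem gives it for all $t$.

(4) For a holomorphic map $f:X'\to X$ we have $f^*\cN(X)\subset\cN(X')$, which settles the case of products. If $L$ is an $f$-ample line bundle, then $c_1(L)\in\cN(X')$, and $c_1(L)+Cf^*[\omega]$ is a K\"ahler class for large $C$.
\end{proof}

The surjectivity used in (2) is the hypothesis of Green's density criterion for projective deformations; compare \cite{Bu}.

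\section{Line bundles on the affine bundle}\label{line}

From now on $X$ is admissible. Fix $(E,\one)$ and a K\"ahler form $\omega$ such that $[\omega]\in\Gamma\otimes\R$, where $\Gamma\subset\HH^2(X,\R)$ is the lattice of integral classes effaced by $(E,\one)$. Let $Y$ and $\psi$ be as in \eqref{eq:Y} and \eqref{eq:psi}.

By Dirichlet's theorem there are integers $\lambda_\nu\to\infty$ and classes in $2\pi\Gamma$ whose harmonic representatives $\theta_\nu$ satisfy $\theta_\nu-\lambda_\nu\omega\to0$. Choose positive numbers $\varepsilon_\nu\to0$ with $\theta_\nu-\lambda_\nu\omega=O(\varepsilon_\nu)$. This holds in every $C^l$ norm, because the harmonic forms form a finite dimensional space. Let $\Lambda_\nu$ be a smooth Hermitian line bundle on $X$ with a unitary connection of curvature form $\theta_\nu$. The $(0,1)$-part $\db$ of the connection satisfies $\db^2=-i\theta_\nu^{0,2}$.

Since $[\theta_\nu]$ is effaced, there is a smooth $E$-valued $(0,1)$-form $c_\nu$ with
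$$\db c_\nu=i\theta_\nu^{0,2}\otimes\one .$$
We choose it to depend linearly on $\theta_\nu^{0,2}$, so that $c_\nu=O(\varepsilon_\nu)$ in every $C^l$ norm. Regard $c_\nu$ as a scalar $(0,1)$-form on $Y$. The operator
$$D=\db+c_\nu$$
on $\pi^*\Lambda_\nu$ has square zero, so it defines a Hermitian holomorphic line bundle $L_\nu$ on $Y$. Its curvature form is
\begin{equation}\label{eq:curv}
\Theta_\nu=\pi^*\theta_\nu+i\,\mathrm d(c_\nu-\bar c_\nu)=\lambda_\nu\pi^*\omega+O(\varepsilon_\nu),
\end{equation}
in every $C^l$ norm on compact subsets of $Y$.

We often drop the index $\nu$. The letter $C$ denotes constants independent of $\nu$, and estimates are asserted for large $\nu$. A sequence of quantities is \textbf{moderate} if it is $O(e^{C\lambda})$ for some $C$, and \textbf{negligible} if it is $O(e^{-C\lambda})$ for every $C$. For functions and sections these terms refer to the supremum norm, unless the $L^2$ norm $\|\cdot\|$ is mentioned.

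\begin{lemma}\label{lem:standard}
Let $f:Z\to Y$ be a holomorphic map from a Stein manifold. Let $Z_0\Subset Z_1\Subset Z$ be open, and let $k\in\Z$. For forms and sections on $Z_1$ with values in $f^*L_\nu^k$, we have the following.
\begin{enumerate}
\item If $Z_1$ is Stein and $q\ge1$, every $\db$-closed $L^2$ form $g$ of type $(0,q)$ equals $\db v$ with $\|v\|\le e^{C\lambda}\|g\|$.
\item A holomorphic section $\sigma$ satisfies $\sup_{Z_0}(|\sigma|+|\nabla\sigma|)\le\lambda^C\|\sigma\|$.
\item A smooth section $v$ satisfies $\sup_{Z_0}|v|\le e^{C\lambda}(\|v\|+\sup_{Z_1}|\db v|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:curv}, the curvature is $O(\lambda)$ near $\overline{Z}_1$. So (1) is H\"ormander's estimate with the weight $C\lambda\rho$, where $\rho$ is strictly plurisubharmonic on $Z$. On fixed small balls there are holomorphic frames $e$ such that $\log|e|^2$ and its derivatives are $O(\lambda)$. In these frames, (3) is the usual interior estimate for $\db$, and (2) follows from Cauchy's estimates on balls of radius $1/\lambda$.
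\end{proof}

Let $\cE^q_j$ be the space of smooth $(0,q)$-forms on $X$ with values in $\Lambda_\nu\otimes\Sym^jE$, with its $L^2$ norm over $X$. Its elements are $L_\nu$-valued forms on $Y$, and on them
$$D:\cE^q_j\longrightarrow\cE^{q+1}_{j+1},\qquad Dg=\one\cdot\db g+c\wedge g .$$
The next lemma improves an approximate solution of $Du=g$ by a small factor, at the price of raising the degree by one.

\begin{lemma}\label{lem:iterate}
There are $a,C>0$ with the following property. If $\nu$ is large, $1\le j\le a\lambda$, and $g\in\cE^1_j$ satisfies $Dg=0$, then there is $u\in\cE^0_j$ with
$$\|u\|\le C\lambda^{-1/2}\|g\|,\qquad \|\one\cdot g-Du\|\le C\varepsilon^{1/2}\|g\| .$$
\end{lemma}

\begin{proof}
Consider $\Box=\db\db^*+\db^*\db$ on $\cE^1_j$. The Bochner--Kodaira--Nakano identity follows from the K\"ahler identities alone. So it holds for any unitary connection, integrable or not, and it involves only the $(1,1)$-part of the curvature (see \cite{La}). Apply it to $(n,1)$-forms with values in $\Lambda_\nu\otimes\Sym^jE\otimes K_X^{-1}$. The curvature of $\Sym^jE$ has operator norm at most $Cj$. We obtain $\Box\ge\lambda-C(j+1)$, and this is at least $\lambda/2$ if $a$ is small.

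Let $v=\Box^{-1}g$ and $u=\db^*v$. Then
$$\|u\|^2+\|\db v\|^2=\langle g,v\rangle\le2\lambda^{-1}\|g\|^2 .$$
The equation $Dg=0$ reads $\one\cdot\db g=-c\wedge g$. By \eqref{eq:sym}, it gives $\|\db g\|\le C\varepsilon\sqrt{j+1}\,\|g\|$. Therefore $h=g-\db u=\db^*\db v$ satisfies
$$\|h\|^2=\langle\db g-\db^2u,\db v\rangle\le C\varepsilon\bigl(\sqrt{j+1}+1\bigr)\lambda^{-1/2}\|g\|^2\le C\varepsilon\|g\|^2 .$$
Since $\one\cdot g-Du=\one\cdot h-c\,u$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:sections}
After passing to a subsequence and renumbering, there are smooth sections $s_\nu$ of $L_\nu^{\oplus(d+1)}$ over $\{\psi<\nu\}$ such that
\begin{equation}\label{eq:sections}
e^{-\lambda_\nu}\le|s_\nu|\le1,\qquad|\nabla s_\nu|\le1,\qquad|Ds_\nu|+|\nabla Ds_\nu|\le e^{-\nu\lambda_\nu}.
\end{equation}
\end{proposition}

\begin{proof}
Fix open sets $\Omega\Subset\Omega'\Subset Y$. By a diagonal argument, it suffices to find sections over $\Omega$ which satisfy the first two conditions for large $\nu$, and for which $Ds_\nu$ and $\nabla Ds_\nu$ are negligible.

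Let $y\in\overline\Omega$ and $x=\pi(y)$. We first construct a section which is large at $y$. All choices and estimates will be uniform in $y$. On a small coordinate ball centred at $x$, choose a potential $\rho$ of $\omega$ comparable to $|z|^2$, and a holomorphic section $\tau$ of $\pi$ through $y$. The bundle $\tau^*L_\nu$ is $\Lambda_\nu$ with the holomorphic structure $\db+\tau^*c$. By \eqref{eq:curv}, it has a holomorphic frame $e$ with
$$|e(x)|=1,\qquad |e|^2=e^{-\lambda\rho+O(1)}.$$
Let $\varrho$ be a cut-off function equal to $1$ near $x$. Put $f=\varrho e\in\cE^0_0$ and
$$g_1=Df=(\db\varrho)e+(c-\tau^*c)f\in\cE^1_1 .$$
Then $\|f\|+\|g_1\|\le C\lambda^{-n/2}$.

Let $J=\lfloor a\lambda\rfloor$. For $1\le j\le J$, Lemma \ref{lem:iterate} gives successively $u_j\in\cE^0_j$ and $D$-closed forms $g_{j+1}=\one\cdot g_j-Du_j$, with
$$\|g_{j+1}\|\le(C\varepsilon^{1/2})^j\|g_1\|,\qquad\|u_j\|\le C\lambda^{-1/2}\|g_j\| .$$
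Consider the section $\sigma=f-\sum_{j\le J}u_j$ of $L_\nu$ over $Y$. It is holomorphic on the fibres of $\pi$, and $D\sigma=g_{J+1}$. Fix $R\ge1$. Since $RC\varepsilon^{1/2}\to0$, the last inequality in \eqref{eq:sym} gives
\begin{equation}\label{eq:peak}
\Bigl\|\sup_{|\xi|\le R}|\sigma-f|\Bigr\|\le C_R\lambda^{-(n+1)/2},\qquad
\Bigl\|\sup_{|\xi|\le R}|D\sigma|\Bigr\|\le C_R(RC\varepsilon^{1/2})^{J}.
\end{equation}
Here the suprema are taken along the fibres and the norms are taken over $X$. The second bound is negligible, because $J$ is proportional to $\lambda$ and $\varepsilon\to0$.

Cover $\overline{\Omega'}$ by finitely many coordinate balls, and take a subordinate partition of unity $\{\varrho_i\}$ with compact supports. By Lemma \ref{lem:standard}(1), on the $i$-th ball there is a holomorphic section $\sigma_i$ with $\sigma-\sigma_i$ negligible in $L^2$. Set $\sigma^y=\sum\varrho_i\sigma_i$. By Lemma \ref{lem:standard}(2), the differences $\sigma_i-\sigma_l$ and their first derivatives are negligible on compact subsets of the overlaps. So on $\Omega'$ the forms $D\sigma^y$ and $\nabla D\sigma^y$ are negligible, and $|\sigma^y|+|\nabla\sigma^y|\le\lambda^C$.

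Choose $i$ such that the $i$-th ball contains a ball of fixed radius about $y$. Since $\sigma-\sigma_i$ is holomorphic on the fibres, the mean value inequality along the fibres shows that $\tau^*(\sigma-\sigma_i)$ is negligible in $L^2$ near $x$. By \eqref{eq:peak}, the holomorphic section $\tau^*\sigma_i-e$ has $L^2$ norm $O(\lambda^{-(n+1)/2})$ near $x$. On the ball $|z|<\lambda^{-1/2}$ the function $\log|e|^2$ is bounded, so the mean value inequality on this ball gives $|\sigma_i(y)-e(x)|=O(\lambda^{-1/2})$. Hence $|\sigma^y(y)|\ge1/2$.

It remains to reduce the number of sections to $d+1$. By the gradient bound, there are at most $\lambda^C$ points $y_l$ such that $\max_l|\sigma^{y_l}|\ge1/4$ on $\overline\Omega$. Let $s$ be a $(d+1)$-tuple of linear combinations of the $\sigma^{y_l}$, whose coefficients are independent and uniformly distributed in the unit disc. We always have $|s|+|\nabla s|\le\lambda^{C_0}$ for a suitable $C_0$. At a given point of $\overline\Omega$, the probability that $|s|\le2\delta$ is at most $(8\delta)^{2d+2}$. The set $\overline\Omega$ has a $\delta\lambda^{-C_0}$-net with at most $C(\lambda^{C_0}/\delta)^{2d}$ points. Take $\delta=\lambda^{-dC_0-1}$. Then, with positive probability, $|s|>2\delta$ on the whole net, and so $|s|\ge\delta$ on $\overline\Omega$. For such a choice, $s_\nu=\lambda^{-C_0}s$ has the required properties.
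\end{proof}

\section{Stein domains over the affine bundle}\label{domains}

Let $V=\C^{d+1}$ and $M=(d+1)^2$, and identify $\End(V)$ with $\C^M$. We regard $s_\nu(y)$ as a linear form on $V$ with values in the fibre of $L_\nu$ at $y$. Jouanolou's construction would use the complement of its kernel in the space $\p^d$ of lines in $V$. In order to have explicit trivializations, we replace $\p^d$ by the vector bundle
$$W=\{([w],b,z)\in\p^d\times\End(V)\times\C\mid bw=0\}$$
over $\p^d$. Its total space has dimension $M$.

By a \emph{projector} we mean an idempotent of rank one in $\End(V)$. For a projector $\Pi$, let $W_\Pi\subset W$ be the open set where $\Pi w\ne0$. For such $w$, let $\Pi^w$ be the projector with image $\C w$ and kernel $\ker\Pi$. If $\sigma$ is a linear form with that kernel, then
\begin{equation}\label{eq:Piw}
\Pi^w=\frac{w\otimes\sigma}{\sigma(w)},\qquad|\Pi^w|=\frac{|w||\sigma|}{|\sigma(w)|}.
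\end{equation}

\begin{lemma}\label{lem:W}\mbox{}
\begin{enumerate}
\item The map
$$\chi_\Pi:W_\Pi\longrightarrow\End(V),\qquad([w],b,z)\longmapsto b(1-\Pi)+\Pi^w+z\Pi$$
is biholomorphic. The preimage of $a\in\End(V)$ is given by
\begin{equation}\label{eq:inverse}
z=\Tr(a\Pi)-1,\qquad\Pi^w=(a-z)\Pi,\qquad b=a(1-\Pi^w).
\end{equation}
\item The pull back of $TW$ by a holomorphic map from a Stein manifold is holomorphically trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
An endomorphism of trace one which vanishes on $\ker\Pi$ is a projector with the same kernel as $\Pi$. With this remark, (1) is a direct computation from $\Pi^w\Pi=\Pi^w$, $\Pi\Pi^w=\Pi$ and $b\Pi^w=0$.

The manifold $W$ is the total space of $(\Omega^1_{\p^d}(1)\otimes V)\oplus\cO$. Exact sequences of vector bundles split on a Stein manifold. Using the Euler sequence twice, we find that the pull back of $TW$ is isomorphic to the pull back of each of
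$$T\p^d\oplus\cO\oplus(\Omega^1_{\p^d}(1)\otimes V),\qquad(\cO(1)\oplus\Omega^1_{\p^d}(1))\otimes V,\qquad V^*\otimes V .$$
This proves (2).
\end{proof}

For two projectors $\Pi_1,\Pi_2$ and $x=([w],b,z)\in W_{\Pi_1}\cap W_{\Pi_2}$, we have
\begin{equation}\label{eq:difference}
\chi_{\Pi_1}(x)-\chi_{\Pi_2}(x)=(z-b)(\Pi_1-\Pi_2)+\Pi_1^w-\Pi_2^w .
\end{equation}

On $\{\psi<\nu\}\times\p^d$ define
$$u_\nu(y,[w])=\psi(y)+\frac1{\lambda_\nu}\log\frac{|w|^2}{|s_\nu(y)(w)|^2}\ \in\ [\psi(y),\infty].$$
For $0<\ell<\nu$, let $A(\nu,\ell)\subset Y\times W$ be the inverse image of $\{u_\nu<\ell\}$. Let $A(\nu,\ell)_y\subset W$ denote its fibre over $y\in Y$.

\begin{proposition}\label{prop:stein}
For every $\ell>0$, the manifold $A(\nu,\ell)$ is Stein for all large $\nu$.
\end{proposition}

\begin{proof}
The set $\{u_\nu\le\ell\}$ is compact, and it lies over the fixed compact set $\{\psi\le\ell\}$. Regard $f=s_\nu(y)(w)$ as a section of $L_\nu\boxtimes\cO(1)$. Then $u_\nu=\psi-\lambda^{-1}\log|f|^2$, and
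$$i\partial\db u_\nu=\bigl(i\partial\db\psi+\lambda^{-1}\Theta_\nu\bigr)+\lambda^{-1}\omega_{FS}-2\lambda^{-1}\,\mathrm{Re}\bigl(i\partial(\db f/f)\bigr).$$
The first bracket is a form on $Y$, and it converges to $\omega_Y>0$ by \eqref{eq:psi} and \eqref{eq:curv}. On $\{u_\nu\le\ell\}$ we have $|f|^2\ge e^{-\ell\lambda}$, so the last term is negligible there by \eqref{eq:sections}. Hence $1/(\ell-u_\nu)$ is a strictly plurisubharmonic exhaustion of $\{u_\nu<\ell\}$ for large $\nu$. So this set is Stein, and $A(\nu,\ell)$ is a vector bundle over it.
\end{proof}

The next lemma says that over a Stein source the fibres of $A(\nu,\ell)$ become large domains in $\C^M$. It is important that the projectors, and their exponential bound, do not depend on $\ell$.

\begin{lemma}\label{lem:proj}
Let $f:Z\to Y$ be a holomorphic map from a Stein manifold, and let $Z_0\Subset Z$ be open. For large $\nu$ there are holomorphic sections $\sigma_\nu$ of $f^*L_\nu\otimes V^*$ and $t_\nu$ of $f^*L_\nu^{-1}\otimes V$ over $Z_0$, with $\sigma_\nu(t_\nu)=1$, such that the projectors $\Pi_\nu=t_\nu\otimes\sigma_\nu$ have the following properties.
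\begin{enumerate}
\item $\sigma_\nu-f^*s_\nu$ is negligible, and $t_\nu$ and $\Pi_\nu$ are moderate.
\item For every $\ell$ and all large $\nu$, we have $A(\nu,\ell)_{f(p)}\subset W_{\Pi_\nu(p)}$ for all $p\in Z_0$.
\item For every $C_1$ there is $\ell$ such that, for all large $\nu$, all $p\in Z_0$ and all $a\in\End(V)$ with $|a|\le e^{C_1\lambda}$, we have $\chi_{\Pi_\nu(p)}^{-1}(a)\in A(\nu,\ell)_{f(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose Stein open sets $Z_0\Subset Z_1\Subset Z_2\Subset Z$. Solve $\db v=\db f^*s_\nu$ on $Z_2$ by Lemma \ref{lem:standard}(1), and set $\sigma=f^*s_\nu-v$. By Lemma \ref{lem:standard}(3), $v$ is negligible on $Z_1$. So on $Z_1$ we have $|\sigma|\ge e^{-\lambda}/2$, and $\sigma$ and $\nabla\sigma$ are moderate. Hence the smooth section $\gamma=\sigma^*/|\sigma|^2$ of $f^*L_\nu^{-1}\otimes V$ satisfies $\sigma(\gamma)=1$, and $\gamma$ and $\db\gamma$ are moderate.

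We correct $\gamma$ by the Koszul complex, as in \cite{H}. Consider the algebra of $(0,*)$-forms on $Z_1$ with values in $\bigwedge^\bullet(f^*L_\nu^{-1}\otimes V)$, graded by total degree. Contraction with $\sigma$ is an odd derivation $\iota_\sigma$ of square zero which anticommutes with $\db$. The forms $\gamma_q=\gamma\wedge(\db\gamma)^{q-1}$ are moderate, vanish for $q>d+1$, and satisfy $\db\gamma_q=\iota_\sigma\gamma_{q+1}$. Starting from $v_{d+2}=0$, solve successively
$$\db v_q=\gamma_q+\iota_\sigma v_{q+1},\qquad q=d+1,\dots,2 .$$
The right hand side is a $\db$-closed $(0,q-1)$-form, because
$$\db(\iota_\sigma v_{q+1})=-\iota_\sigma\db v_{q+1}=-\iota_\sigma\gamma_{q+1}.$$
So Lemma \ref{lem:standard}(1) gives solutions which are moderate in $L^2$. By the same computation, $t=\gamma+\iota_\sigma v_2$ is holomorphic. It satisfies $\sigma(t)=1$, and it is moderate on $Z_0$ by Lemma \ref{lem:standard}(2). This proves (1).

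On $A(\nu,\ell)$ we have $|s_\nu(w)|\ge e^{-\ell\lambda/2}|w|$, so (2) follows from (1). For (3), let $([w],b,z)=\chi_\Pi^{-1}(a)$. By \eqref{eq:inverse}, $\Pi^w$ is moderate, uniformly in $p$ and $a$. By \eqref{eq:Piw}, so is $|w|/|\sigma(w)|$, and by (1), so is $|w|/|s_\nu(w)|$. As $\psi$ is bounded on $f(Z_0)$, it follows that $u_\nu(f(p),[w])$ is bounded independently of $\nu$.
\end{proof}

\section{Construction of the fibre bundle}\label{bundle}

Set
$$N_0=2(d+M)+1,\qquad N=M+N_0 .$$
Choose finitely many coordinate polydiscs $\Delta^n(4)$ in $X$ over which $Y$ is trivial, such that the corresponding polydiscs $U_i=\Delta^n(1)$ cover $X$. Over each of them we identify $Y$ with $\Delta^n(4)\times\C^r\subset\C^d$, and we write
$$P(R)=\overline{\Delta^n(1)}\times\overline{\Delta^r(R)},\qquad P^+(R)=\Delta^n(3)\times\Delta^r(3R).$$

A \textbf{block} is a manifold $A=A(\nu,\ell)$ which is Stein. We write $y(p)\in Y$ for the projection of $p\in A$. A \textbf{chart} of $A$ over $U_i$ is an open embedding
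$$\chi:A|_{P^+(R)}\longrightarrow P^+(R)\times\C^M,\qquad(y,x)\longmapsto(y,\chi_{\Pi(y)}(x)),$$
where $\Pi$ is a holomorphic family of projectors, together with a closed polydisc $Q=P(R)\times\overline{\Delta^M(\beta)}$ such that the image of $\chi$ contains the interior of $3Q$. We also write $\chi$ for its product with the identity of $\C^N$.

\begin{proposition}\label{prop:step}
Let $A$ be a block with charts $(\chi_i,Q_i)$ over the $U_i$. Let $K=B\times\Delta$, where $B\subset A$ is a holomorphically convex compact set containing every $\chi_i^{-1}(2Q_i)$, and $\Delta\subset\C^N$ is a closed polydisc. Let $T_i\subset\overline U_i\times\C^r\times\C^{M+N}$ be compact sets, and let $\eta>0$.

Then there are a block $\wh A$ with charts $(\wh\chi_i,\wh Q_i)$, an injective holomorphic map $\iota$ over $Y$ from a neighbourhood of $K$ to $\wh A\times\C^N$, and automorphisms $H_i$ of $P^+(\wh R)\times\C^{M+N}$ over the base $P^+(\wh R)$ of $\wh\chi_i$, such that
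\begin{enumerate}
\item $\iota(K)$ is holomorphically convex in $\wh A\times\C^N$;
\item the sets $\wh\chi_i\circ\iota(K|_{\overline U_i})$ and $H_i(T_i)$ are defined, and they lie in $\wh Q_i\times\C^N$;
\item $|H_i^{-1}\circ\wh\chi_i\circ\iota\circ\chi_i^{-1}-\mathrm{id}|<\eta$ on $Q_i\times\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the finitely many indices $i$ simultaneously and omit them. Write $\C^N=\C^M\times\C^{N_0}$, $\zeta=(\zeta',\zeta'')$ and $\Delta=\Delta'\times\Delta''$. The block $A$ is fixed. The index $\nu$ below refers to the new block $\wh A=A(\nu,\wh\ell)$, and we shall choose $\wh\ell$ before $\nu$.

\emph{Step 1: choices independent of $\nu$.} Choose a Stein open set $A^\circ$ with $B\subset A^\circ\Subset A$. Since $\dim A=d+M$, there is a proper holomorphic embedding $e:A^\circ\to\{0\}\times\C^{N_0}\subset\C^N$. The relative tangent bundle $T_{A^\circ/Y}$ is trivial of rank $M$ by Lemma \ref{lem:W}(2). Therefore
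$$\C^N/\mathrm de(T_{A^\circ/Y})\ \cong\ T_{A^\circ/Y}\oplus\bigl(\C^{N_0}/\mathrm de(T_{A^\circ/Y})\bigr)\ \cong\ \C^{N_0}$$
as holomorphic vector bundles over $A^\circ$. So there is a holomorphic map $m:A^\circ\to\mathrm{Hom}(\C^{N_0},\C^N)$ whose image is everywhere complementary to $\mathrm de(T_{A^\circ/Y})$. The map
$$\Xi:A^\circ\times\C^{N_0}\longrightarrow Y\times\C^N,\qquad\Xi(p,\zeta'')=\bigl(y(p),\ e(p)+m(p)\zeta''\bigr)$$
is injective on $A^\circ\times\{0\}$ and locally biholomorphic at its points. Hence it is an open embedding on a neighbourhood of $B\times\{0\}$. Finally, choose $\wh R$ such that $T$ and $K|_{\overline U}$ lie over $P(\wh R)$. Then $Q$ also lies over $P(\wh R)$.

\emph{Step 2: two families of projectors.} Apply Lemma \ref{lem:proj} to $A^\circ\Subset A\to Y$, and to $P^+(\wh R)\Subset\Delta^n(4)\times\C^r\subset Y$. We obtain moderate families of projectors
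$$\Pi(p)=t\otimes\sigma\quad(p\in A^\circ),\qquad\wh\Pi(y)=\wh t\otimes\wh\sigma\quad(y\in P^+(\wh R)).$$
Let $p\in B|_{\overline U}$ and $y=y(p)$. Then $\sigma(p)-\wh\sigma(y)$ is negligible, and hence so is
\begin{equation}\label{eq:kernels}
\Pi-\Pi\wh\Pi=t\otimes\bigl((\sigma-\wh\sigma)\circ(1-\wh\Pi)\bigr).
\end{equation}
Let $\zeta'\in\Delta'$ and $x=([w],b,z)=\chi_{\Pi(p)}^{-1}(\zeta')$. By \eqref{eq:Piw} and \eqref{eq:inverse}, the quantities $b$, $z$ and $|w|/|\sigma(w)|$ are moderate. It follows that, uniformly in $p$ and $\zeta'$,
\begin{equation}\label{eq:compare}
x\in W_{\wh\Pi(y)},\qquad\wh\Pi^w-\Pi^w\ \text{is negligible},\qquad\chi_{\wh\Pi(y)}(x)\ \text{is moderate}.
\end{equation}

\emph{Step 3: a first automorphism.} Through $\chi$, regard $\Pi$ as a function of $(y,a)\in2Q$. Let $k$ be a positive integer, and let $\Upsilon$ be the Taylor polynomial of $\Pi$ at the origin of degree $k\lambda$. By Cauchy's inequalities, $\Upsilon$ is moderate on each compact subset of $\C^{d+M}$, and $|\Upsilon-\Pi|\le e^{C\lambda}2^{-k\lambda}$ on $Q$, with $C$ independent of $k$. On $P^+(\wh R)\times\C^M$ define
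$$\Pi_*=\Upsilon\wh\Pi+\bigl(1-\Tr(\Upsilon\wh\Pi)\bigr)\wh\Pi .$$
It has trace one and vanishes on $\ker\wh\Pi$. So it is a holomorphic family of projectors with $W_{\Pi_*}=W_{\wh\Pi}$ and $\Pi_*^w=\wh\Pi^w$. By \eqref{eq:kernels}, on $Q$ and for large $\nu$ we have
$$|\Pi_*-\Pi|\le e^{C\lambda}2^{-k\lambda},$$
again with $C$ independent of $k$. The bounds on $b$ and $z$ in Step 2 do not involve $k$. So, by \eqref{eq:difference} and \eqref{eq:compare}, we can fix $k$ such that
\begin{equation}\label{eq:close}
\chi_{\Pi_*(y,a)}\circ\chi_{\Pi(y,a)}^{-1}(\zeta')-\zeta'\longrightarrow0\qquad\text{uniformly on }Q\times\Delta'\text{ as }\nu\to\infty .
\end{equation}
Define an automorphism of $P^+(\wh R)\times\C^{M+N}$ by
$$H'(y,a,\zeta',\zeta'')=\bigl(y,\ \chi_{\wh\Pi(y)}\circ\chi_{\Pi_*(y,a)}^{-1}(\zeta'),\ a,\ \zeta''\bigr).$$
By Lemma \ref{lem:W}(1), its second component is a fixed polynomial in $\zeta'$, $\wh\Pi$ and $\Pi_*$. Hence this component is moderate on $T$.

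\emph{Step 4: the new block.} Choose $C_1>0$ such that, for large $\nu$, the number $\wh\beta=e^{C_1\lambda}$ bounds both the second component of $H'$ on $T$ and the quantity $\chi_{\wh\Pi(y)}(x)$ in \eqref{eq:compare}. Apply Lemma \ref{lem:proj}(3), with the constant $C_1+1$, to $\Pi$ and to $\wh\Pi$. Let $\wh\ell$ be the largest of the resulting levels. Now fix $\nu$ so large that all the preceding estimates hold, that $\wh A=A(\nu,\wh\ell)$ is Stein, that Lemma \ref{lem:proj}(2) holds at the level $\wh\ell$ for $\Pi$ and $\wh\Pi$, and that the difference in \eqref{eq:close} is smaller than $\eta/2$.

Then $\wh\Pi$ defines a chart $\wh\chi$ of $\wh A$ with $\wh Q=P(\wh R)\times\overline{\Delta^M(\wh\beta)}$. For $\delta>0$ define
$$\iota_\delta(p,\zeta',\zeta'')=\bigl(y(p),\ \chi_{\Pi(p)}^{-1}(\zeta'),\ e(p)+\delta\,m(p)\zeta''\bigr).$$
By the choice of $\wh\ell$ and $\nu$, this point lies in $\wh A\times\C^N$ for $p\in A^\circ$ and $\zeta'\in2\Delta'$. By Step 1, $\iota_1$ is an open embedding near $K_0=B\times\Delta'\times\{0\}$. So $\iota_\delta$ is an open embedding near $K$ for small $\delta$.

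Since $e$ is a proper embedding,
$$\Sigma=\{(y,x,e(p))\mid p\in A^\circ,\ (y,x)\in\wh A,\ y=y(p)\}$$
is a closed submanifold of $\wh A\times\C^N$, isomorphic to $A^\circ\times_Y\wh A$. By Lemma \ref{lem:proj}(2), the map $\chi_{\Pi(p)}(x)$ is defined and holomorphic on all of $\Sigma$. The compact set $\iota_1(K_0)$ is cut out in $\Sigma$ by the conditions $p\in B$ and $\chi_{\Pi(p)}(x)\in\Delta'$. So it is holomorphically convex in $\Sigma$, and therefore in $\wh A\times\C^N$. By Lemma \ref{lem:convex}, the set $\iota_\delta(K)=\iota_1(B\times\Delta'\times\delta\Delta'')$ is holomorphically convex for small $\delta$. This gives (1).

\emph{Step 5: a second automorphism.} Consider the map over $\C^d$ given by
$$g_\delta(y,a,\zeta'')=\Xi\bigl(\chi^{-1}(y,a),\delta\zeta''\bigr)\in\C^d\times\C^N .$$
Let $P^+$ be the base of $\chi$. The compact set $\chi^{-1}(Q)$ is cut out in $A^\circ|_{P^+}$ by bounds on the components of $\chi$, so it is holomorphically convex there. The map $p\mapsto(y(p),e(p))$ embeds $A^\circ|_{P^+}$ as a closed submanifold of the convex domain $P^+\times\C^N$. Hence $g_1(Q\times\{0\})$ is polynomially convex.

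By Lemma \ref{lem:convex}, for small $\delta$ there is an open polydisc containing $Q\times\Delta''$ on which $g_\delta$ is injective, and all of whose closed concentric subpolydiscs have polynomially convex images. The image of this open polydisc is therefore Runge. Fix such a $\delta$, small enough also for Step 4, and put $\iota=\iota_\delta$. By Lemma \ref{lem:AL}, there is an automorphism $G$ of $\C^d\times\C^N$ over $\C^d$ such that $G^{-1}\circ g_\delta$ is as close to the identity on $Q\times\Delta''$ as we wish.

Let $H''$ be the automorphism of $\C^d\times\C^M\times\C^N$ which acts by $G$ on the outer factors and fixes the middle coordinate. Put $H=H''\circ H'$. The $\C^M$-components of $H$ and $H'$ coincide, so (2) holds by the choice of $\wh R$ and $\wh\beta$, whatever $G$ is. Moreover,
$$\wh\chi\circ\iota\circ\chi^{-1}(y,a,\zeta',\zeta'')=\bigl(y,\ \chi_{\wh\Pi(y)}\circ\chi_{\Pi(y,a)}^{-1}(\zeta'),\ \mathrm{pr}_{\C^N}\,g_\delta(y,a,\zeta'')\bigr).$$
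So, as $G^{-1}\circ g_\delta$ tends to the identity, $H^{-1}\circ\wh\chi\circ\iota\circ\chi^{-1}$ tends uniformly on $Q\times\Delta$ to the map
$$(y,a,\zeta',\zeta'')\longmapsto\bigl(y,\ a,\ \chi_{\Pi_*(y,a)}\circ\chi_{\Pi(y,a)}^{-1}(\zeta'),\ \zeta''\bigr).$$
This map is within $\eta/2$ of the identity. Hence (3) holds for a suitable $G$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold of dimension $n$ which is admissible by means of a pair $(E,\one)$ of rank $r+1$. Then there is a holomorphic fibre bundle $S\to X$ whose total space is Stein and whose fibre is $\C^k$, where
$$k=r+M+N=4(n+r+1)^2+2n+3r+1 .$$
\end{theorem}

\begin{proof}
We construct, for $j\ge1$, blocks $A_j$ with charts $(\chi_{i,j},Q_{i,j})$, compact sets $K_j=B_j\times\Delta_j\subset A_j\times\C^N$ as in Proposition \ref{prop:step}, and open embeddings $\iota_j$ over $Y$ of neighbourhoods of $K_j$ into $A_{j+1}\times\C^N$. We also construct automorphisms $G_{i,j}$ of $P^+\times\C^{M+N}$ over the base $P^+$ of $\chi_{i,j}$. With the notation
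$$F_{i,j}=G_{i,j}\circ\chi_{i,j},\qquad D_{i,j}=\chi_{i,j}^{-1}(Q_{i,j})\times\Delta_j\subset K_j,$$
they will have the following properties.
\begin{enumerate}
\item[(a)] $\iota_j(K_j)$ lies in the interior of $K_{j+1}$ and is holomorphically convex in $A_{j+1}\times\C^N$.
\item[(b)] $\iota_j(K_j|_{\overline U_i})\subset D_{i,j+1}$.
\item[(c)] $F_{i,j}(D_{i,j})\supset P(j)\times\overline{\Delta^{M+N}(j)}$.
\item[(d)] $|F_{i,j+1}\circ\iota_j-F_{i,j}|<2^{-j}$ on $D_{i,j}$.
\end{enumerate}

Proposition \ref{prop:stein} and Lemma \ref{lem:proj} give a block $A_1$ with charts having $R=\beta=1$. Take $G_{i,1}=\mathrm{id}$, let $\Delta_1$ be the closed unit polydisc, and take $B_1$ large.

Suppose that the data with index $j$, other than $\iota_j$, are given. By Lemma \ref{lem:AL}, there are automorphisms $G_i$ of $\C^d\times\C^{M+N}$ over $\C^d$ with $|G_i-G_{i,j}|<2^{-j-1}$ on $Q_{i,j}\times\Delta_j$. Choose $\eta>0$ such that moving a point of $Q_{i,j}\times\Delta_j$ by less than $\eta$ changes the value of $G_i$ by less than $2^{-j-1}$. Apply Proposition \ref{prop:step} to $K_j$, with this $\eta$ and with
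$$T_i=G_i^{-1}\bigl(P(j+1)\times\overline{\Delta^{M+N}(j+1)}\bigr).$$
This gives $A_{j+1}$, its charts, the map $\iota_j$ and the automorphisms $H_i$. Put $G_{i,j+1}=G_i\circ H_i^{-1}$. Choose $K_{j+1}$ as in Proposition \ref{prop:step}, so large that its interior contains $\iota_j(K_j)$ and that $H_i(T_i)\subset Q_{i,j+1}\times\Delta_{j+1}$. Then (a), (b) and (d) hold for $j$, and (c) holds for $j+1$.

Let $S$ be the direct limit of the interiors of the $K_j$ under the maps $\iota_j$. It is a complex manifold with a holomorphic map to $Y$, and the $K_j$ form a compact exhaustion of it.

We first show that $S$ is Stein. By (a) and the Oka--Weil theorem, a function holomorphic near $K_j$ is a uniform limit on $K_j$ of functions holomorphic on $A_{j+1}\times\C^N$. These are holomorphic near $K_{j+1}$. Iterating with summable errors, we see that the function is a uniform limit on $K_j$ of functions in $\cO(S)$. In particular, $\cO(S)$ separates points. Let $p\in S\setminus K_j$, and choose $l\ge j$ with $p\in K_{l+1}\setminus K_l$. By (a), some function $f$ holomorphic near $K_{l+1}$ satisfies $|f(p)|>\sup_{K_l}|f|$. By approximation we may take $f\in\cO(S)$. Hence every $K_j$ is $\cO(S)$-convex, and $S$ is Stein.

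It remains to prove local triviality. Fix $i$. By (b), the sets $D_{i,j}$ increase with $j$, and every compact subset of $S|_{U_i}$ lies in one of them. By (d), the maps $F_{i,j}$ converge locally uniformly to a holomorphic map
$$F_i:S|_{U_i}\longrightarrow(U_i\times\C^r)\times\C^{M+N}$$
over $U_i\times\C^r$, and $|F_i-F_{i,j}|\le2^{1-j}$ on $D_{i,j}|_{U_i}$.

Fix $y\in U_i\times\C^r$ and $v\in\C^{M+N}$. By (c), for large $j$ the map $F_i\circ F_{i,j}^{-1}$ is defined on the closed unit ball about $v$ in the fibre over $y$, and it is within $1$ of the identity there. By Brouwer's fixed point theorem it takes the value $v$. So $F_i:S_y\to\C^{M+N}$ is surjective.

The fibre $S_y$ is connected, since it is an increasing union of fibres of the $D_{i,j}$, and these are polydiscs. By Hurwitz's theorem, a locally uniform limit of injective equidimensional holomorphic maps on a connected manifold is either injective or everywhere degenerate. Surjectivity excludes the second case. Thus $F_i$ is a holomorphic bijection, hence biholomorphic, and
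$$S|_{U_i}\cong U_i\times\C^{r+M+N}$$
over $U_i$.
\end{proof}

\begin{corollary}\label{cor:main}
A compact K\"ahler manifold $X$ is the base of a holomorphic $\C^k$-bundle with Stein total space in each of the following cases.
\begin{enumerate}
\item $\dim X=2$.
\item $c_1(X)=0$ in $\HH^2(X,\R)$. Here one can take $k=4n^2+13n+5$, where $n=\dim X$, if $X$ is projective, and $k=16n^2+21n+5$ in general. For a K3 surface the latter value is $111$.
\item Some K\"ahler class of $X$ is a limit of rational classes, each of which is of type $(1,1)$ on some fibre of a family as in Proposition \ref{prop:examples}(3).
\item $X$ has a projective morphism to a product of manifolds as in (1), (2) and (3).
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $X$ is admissible by Proposition \ref{prop:examples}. For (3), note that the real span of the rational classes in $\cN(X)$ is closed. In (2) we can take $r=0$ if $X$ is projective, and $r=n$ in general. Now apply Theorem \ref{thm:main}.
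\end{proof}

\begin{remark}\label{rmk:1}
Case (4) includes all compact submanifolds, blow-ups and finite branched covers of the manifolds in the other cases. In every case the projection $S\to X$ is a homotopy equivalence, since its fibre is contractible.
\end{remark}

Admissibility was used only to construct the line bundles $L_\nu$ and the forms $c_\nu$. By Theorem \ref{thm:main}, an affirmative answer to the following question would settle the compact K\"ahler case of the question of Campana and Winkelmann in all dimensions.

\begin{question}\label{q:1}
Is every compact K\"ahler manifold admissible?
\end{question}

\end{document}
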